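\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Spec}{\operatorname{Spec}}
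\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Termination of flips for foliations and adjoint foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary runs of the minimal model program for foliations of any rank, not necessarily algebraically integrable, on projective $\Qq$-factorial klt varieties. For a klt adjoint foliated structure of general type with parameter $t<1$, in any dimension, we prove that every run terminates and that there are only finitely many runs.

For $t=1$, we prove that termination of flips for lc foliations is equivalent to termination of flips for klt pairs. Together with the recent termination theorem for fourfold pairs, this shows that every MMP for an lc foliation in dimension four terminates.
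\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every variety in this paper is defined over $\Cc$.

Let $\Ff$ be an lc foliation on a smooth projective variety $X$. When $\Ff$ is algebraically integrable, Cascini, Han, Liu, Meng, Spicer, Svaldi and Xie showed that an MMP can be run for $tK_\Ff+(1-t)K_X$, for each $t\in[0,1]$ \cite[Theorem 1.1]{CHL24}. Their theorem produces the individual steps. Here we ask whether the program has to stop when the extremal rays are chosen freely, and we allow transcendental leaves.

We write $(\mathrm T_n)$ for the classical termination conjecture in the following form:
\begin{quote}
$(\mathrm T_n)$\quad Every MMP for a projective $\Qq$-factorial klt pair of dimension at most $n$ with rational boundary terminates.
\end{quote}
It holds for $n=3$ by \cite{Kaw92}, and for $n=4$ by the recent preprint \cite{OAI26}. In its simplest form, our main result reads as follows.

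\begin{thm}\label{thm: main}
Let $\Ff$ be an lc foliation of any rank on a smooth projective variety $X$ of dimension $n$. Let $t\in[0,1]$ and $K_t:=tK_\Ff+(1-t)K_X$. Then a $K_t$-MMP can be run, and the following hold.
\begin{enumerate}
\item If $t<1$ and $K_t$ is big, then every $K_t$-MMP terminates with a good minimal model, and there are only finitely many $K_t$-MMPs.
\item If $t=1$ and $(\mathrm T_n)$ holds, then every $K_t$-MMP terminates. In particular, this is the case for $n\le4$.
\end{enumerate}
\end{thm}

In arbitrary dimension, earlier results mostly concern the MMP with scaling. For algebraically integrable foliations, the theory was built in \cite{ACSS21,CHLX23,LMX24,CHL24}, and termination with ample scaling for klt adjoint structures of general type is \cite[Theorem 2.1.1]{CHL25}. As reported in \cite[Section 1]{Tra26}, J.~Liu has recently constructed minimal models of pseudo-effective lc foliated triples of any rank on potentially klt varieties, using a very general scaling divisor. We therefore claim no novelty for the existence of the steps or of minimal models. What is new in Theorem \ref{thm: main} is that it applies to \emph{every} sequence of steps.

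Termination of arbitrary sequences of foliated flips was known on threefolds \cite{CS20,SS22}. For algebraically integrable foliations, Cascini and Spicer reduced it to the classical conjecture \cite{CS23}, and Tran treated some algebraically integrable adjoint structures on fivefolds \cite{Tra26}. For klt pairs with big boundary it is a theorem of Hashizume \cite{Has26}, which builds on \cite{HQZ25}.

\medskip

\noindent\textbf{The setting.} An \emph{adjoint foliated structure} $\Aa=(X,\Ff,B,t)$ will consist of a projective $\Qq$-factorial klt variety $X$, a foliation $\Ff$, an $\Rr$-divisor $B\geq0$, and $t\in[0,1]$. Its canonical divisor is $K_\Aa:=tK_\Ff+(1-t)K_X+B$. The terms lc and klt are those of \cite{CHL24} and are recalled in Section \ref{sec: prelim}.

\begin{thm}[Existence of the steps]\label{thm: steps}
Let $\Aa$ be an lc adjoint foliated structure of dimension $n$. Every $K_\Aa$-negative extremal ray is $(K_X+\Delta)$-negative for some klt pair $(X,\Delta)$, and is spanned by a rational curve $C$ with $-K_\Aa\cdot C\le4n$. If $K_\Aa$ is not nef, such a ray exists. In particular, a $K_\Aa$-MMP can be run, and all its models are $\Qq$-factorial and klt.
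\end{thm}

\noindent\textbf{Structures of general type.} The next theorem is unconditional in all dimensions and ranks.

\begin{thm}[Finiteness of MMPs]\label{thm: finite}
Let $\Aa=(X,\Ff,B,t)$ be a klt adjoint foliated structure with $t<1$. Assume that either
\begin{enumerate}
\item $K_\Aa$ is big, or
\item $K_\Aa$ is pseudo-effective, $B$ is big, and $B$ and $t$ are rational.
\end{enumerate}
Then only finitely many birational maps $X\dashrightarrow X'$ are compositions of steps of a $K_\Aa$-MMP, and every $K_\Aa$-MMP terminates with a good minimal model.

The same holds for $K_\Aa+A$ when $\Aa$ is only lc, $t\in[0,1]$ and $A$ is ample, provided that $K_\Aa+A$ is big, or that it is pseudo-effective and $A,B,t$ are rational.
\end{thm}

\noindent\textbf{Foliated flips.} For $t=1$ we need no positivity assumption.

\begin{thm}[Termination]\label{thm: term}
The following are equivalent.
\begin{enumerate}
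\item $(\mathrm T_n)$ holds.
\item Every $(K_\Ff+B)$-MMP terminates, for all lc $(X,\Ff,B,1)$ of dimension at most $n$ with $B$ rational.
\end{enumerate}
\end{thm}

The proof shows that a foliated MMP eventually becomes an ordinary one.

\begin{thm}[Special termination]\label{thm: special}
Assume $(\mathrm T_{n-1})$. Let $(X,\Ff,B,1)$ be lc of dimension $n$ with $B$ rational, and let $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ be a sequence of $(K_\Ff+B)$-flips.
\begin{enumerate}
\item For each lc center of $(X,\Ff,B,1)$, either some strict transform lies in a flipping locus, or the strict transforms meet only finitely many flipping loci.
\item For $i\gg0$, the divisor $K_{\Ff_i}-K_{X_i}$ is trivial on the flipping curves of $X_i$.
\end{enumerate}
\end{thm}

\noindent\textbf{What remains open.} One would like every $K_t$-MMP to terminate, for every $t$. With boundaries, this contains $(\mathrm T_n)$, which we do not prove. Theorem \ref{thm: term} shows that $(\mathrm T_n)$ is the only obstacle when $t=1$. For $0<t<1$, outside the cases of Theorem \ref{thm: finite}, we have no such reduction. We also do not treat the relative setting or the nef parts allowed in \cite{CHL24}.

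\medskip

\noindent\textbf{Outline of the proofs.} Resolution of singularities is not available for general foliations. We replace it by an estimate of base loci, Theorem \ref{thm: key}. Write $a_X$ and $b$ for the log discrepancies of $X$ and $\Ff$. If $(X,\Delta)$ is klt, $K_X+\Delta$ is nef and $A$ is ample, the estimate says that $K_\Ff+\Delta+A$ is big, with asymptotic order of vanishing at most $a_X(w)-b(w)$ at each divisorial valuation $w$. The bigness is a form of the theorem of Campana and P\u{a}un \cite{CP19}. We prove the estimate with a Monge--Amp\`ere equation and the Bochner formula, in the manner of \cite{Gue16}.

\smallskip

\noindent\textit{General type.} Iterating the estimate gives Theorem \ref{thm: steps}. For Theorem \ref{thm: finite} we then adapt the plan of \cite{HQZ25,Has26}: bound the Cartier indices along all MMPs, use lengths of extremal rays, and go backwards from the minimal models.

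\smallskip

\noindent\textit{Vanishing for the normal bundle.} Call an lc center special if it lies in the singular locus of $X$ or $\Ff$, or in $B$. A local form of the estimate shows that there are finitely many maximal special centers, and that each lc center has an lc place which is a Koll\'ar component. Away from the special centers we prove a singular analogue of Bott's vanishing theorem: a one-parameter group with a fixed point has weight zero on the determinant of the normal bundle (Theorem \ref{thm: bott}). The proof counts functions vanishing along formal leaves, in the spirit of the algebraicity criteria of \cite{Bos01}.

\smallskip

\noindent\textit{Termination.} We view each flip as a variation of GIT quotient, as in \cite{Tha96}. If infinitely many flips meet an lc center, degeneration along a Koll\'ar component gives a similar sequence whose quotients have smaller dimension. Otherwise the vanishing theorem applies, and the classical argument for special termination \cite{Fuj07} produces an infinite klt MMP.

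\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: prelim} fixes notation. The estimate is proved in Section \ref{sec: key} and applied to lc places in Section \ref{sec: places}. Section \ref{sec: gt} contains the proofs of Theorems \ref{thm: steps} and \ref{thm: finite}. The vanishing theorem occupies Section \ref{sec: bott}. Theorems \ref{thm: term}, \ref{thm: special} and \ref{thm: main} are proved in Section \ref{sec: term}.

\section{Preliminaries}\label{sec: prelim}

We use the language and results of \cite{KM98,BCHM10}. A variety $X$ is klt if $(X,0)$ is klt. The symbol $a_{X,\Delta}$ always denotes the \emph{log} discrepancy. The letter $C$ denotes constants that may change from line to line, except in Section \ref{sec: gt}, where it denotes curves.

\subsection{Valuations}
Valuations are real and trivial on $\Cc$, with the topology of pointwise convergence; see \cite{JM12}. On an affine or local scheme, $w\ge v$ means that $w(f)\ge v(f)$ for all regular $f$. We write $\fa_\lambda(v)=\{f\mid v(f)\ge\lambda\}$. Then $w\geq v$ if and only if $w(\fa_\bullet(v))\ge1$. For a log smooth model $(Y,\Sigma)$, we denote by $r_Y(v)\le v$ the monomial valuation with the same values as $v$ on the components of $\Sigma$.

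\subsection{Polyvectors}
A \emph{polyvector} on a function field $K$ is a non-zero $\xi\in\bigwedge^r\operatorname{Der}_\Cc(K)$. Its \emph{logarithmic pole order} at $v$ is
$$p_\xi(v):=\sup\{-v(\xi(\dlog f_1,\dots,\dlog f_r))\mid f_1,\dots,f_r\in K^*\}.$$
This is dual to the K\"ahler seminorm of \cite{Tem16}.

\begin{lem}\label{lem: pole}
\begin{enumerate}
\item $p_\xi$ is lower semicontinuous, $p_{\xi\wedge\xi'}\le p_\xi+p_{\xi'}$, and $p_{\xi+\xi'}\le\max\{p_\xi,p_{\xi'}\}$.
\item Extend $\xi$ to $K(s)$ so that it kills $ds$. If $v'$ extends $v$, then $p_\xi(v')\geq p_\xi(v)$. Equality holds for the Gauss extensions $v'(\sum f_is^i)=\min_i(v(f_i)+iv'(s))$.
\item Let $(Y,\Sigma)$ be a log smooth model on which $v$ has a center. Let $\fc_Y$ be the fractional ideal of coefficients of $\xi$ in $\bigwedge^rT_Y(-\log\Sigma)$. Then $p_\xi(v)\ge-v(\fc_Y)$. If $v$ is quasi-monomial, then $p_\xi(v)\le-v(\fc_Y)+a_{Y,\Sigma}(v)$.
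\end{enumerate}
\end{lem}
\begin{proof}
(1) and (2) follow from the definition and multilinearity. The lower bound in (3) holds because $\Omega^1_Y(\log\Sigma)$ has local bases of forms $\dlog f$. Logarithmic vector fields do not decrease a monomial valuation, so equality holds when $v$ is monomial. If $v$ is monomial on a higher model $(Y',\Sigma')$, the determinant of the map from $T_{Y'}(-\log\Sigma')$ to the pullback of $T_Y(-\log\Sigma)$ has value $a_{Y,\Sigma}(v)$. The upper bound follows from the formula for the minors of an inverse matrix.
\end{proof}

\begin{defn}
A \emph{twisted polyvector} on a normal variety $X$ is a pair $(\xi,D)$, where $D$ is $\Rr$-Cartier and $\Div\xi+D\ge0$. Here $\Div\xi$ is the divisor of $\xi$ as a rational section of $\bigwedge^rT_X$. Its \emph{log discrepancy} is
$$b(v):=p_\xi(v)-v(D).$$
A \emph{structure} is a formal convex combination of twisted polyvectors. Its divisor $D$ and its log discrepancy $b$ are the corresponding convex combinations. It is \emph{lc} (resp.\ \emph{klt}) if $b\ge0$ (resp.\ $b>0$) on divisorial valuations over $X$. An \emph{lc place} of an lc structure is a divisor over $X$ with $b=0$, and its center is an \emph{lc center}.
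\end{defn}

For a rational volume form $\Omega$, the twisted polyvector $(\Omega^{-1},\Div\Omega)$ has log discrepancy $a_X$ on quasi-monomial valuations. We use it to define $a_X$ on all valuations. By Lemma \ref{lem: pole}, $a_X(r_Y(v))\le a_X(v)$ for log resolutions $Y$. If $X$ is klt, it follows that $|v(f)|\le C_fa_X(v)$ for each $f\in K^*$. So if $X$ is klt and affine or projective, the valuations centered on $X$ with $a_X\le C$, including the trivial one, form a compact set.

If $\xi$ spans the determinant of a foliation $\Ff$, then $K_\Ff=-\Div\xi$. The log discrepancy of $(\xi,K_\Ff)$ at a divisor $E$ is the foliated discrepancy plus $\epsilon_\Ff(E)$, where $\epsilon_\Ff(E)$ is $0$ if $E$ is invariant and $1$ otherwise. We identify $\Aa=(X,\Ff,B,t)$ with the structure
$$t\,(\xi,K_\Ff+B)+(1-t)\,(\Omega^{-1},K_X+B).$$
The terms lc and klt then agree with those of \cite{CHL24}.

We may add an effective $\Rr$-Cartier divisor $\Gamma$ to a structure; this replaces $b(v)$ by $b(v)-v(\Gamma)$. By the negativity lemma, a step of a $D$-MMP does not decrease $b$, and increases it somewhere.

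\subsection{Torus actions}\label{subsec: torus}
Let a torus $\Tt$ act on a normal variety, and let $v$ be centered on an invariant affine open subset. Put $v^\Tt(\sum f_m):=\min_m v(f_m)$, where the $f_m$ are the weight components. This invariant valuation agrees with $v$ on semi-invariant functions and on invariant ideals. If $v$ is divisorial, then $v^\Tt$ is divisorial or trivial. If $\xi$ is semi-invariant and $D$ is invariant, multilinearity gives
$$b(v^\Tt)\le b(v).$$
In particular $a_X(v^\Tt)\le a_X(v)$. For invariant $v$, the supremum defining $p_\xi(v)$ may be taken over semi-invariant functions.

\subsection{Quoted results}
Let $x$ be a point, not necessarily closed, of a klt variety $Z$. Call a divisor $E$ over $\Spec\Oo_{Z,x}$ \emph{finitely generated} if $\bigoplus_{m\ge0}\fa_m(\ord_E)$ is. Then $Z_E:=\Proj\bigoplus\fa_m(\ord_E)$ has no exceptional divisor other than $E$, and $-E$ is relatively ample. If moreover $E$ has center $x$ and $(Z_E,E)$ is plt, then $E$ is a \emph{Koll\'ar component}.

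\begin{thm}\label{thm: quoted}
On $\Spec\Oo_{Z,x}$ the following hold.
\begin{enumerate}
\item \cite[Lemma 1.7]{BJ20}, \cite[Theorem 1.1]{Xu20}. For a graded sequence of ideals, $\lct(\fa_\bullet):=\sup_m m\lct(\fa_m)$ is the infimum of $a_Z(w)/w(\fa_\bullet)$ over divisorial $w$. The same is true globally on $Z$. If it is finite, it is attained by a quasi-monomial valuation.
\item \cite[Proposition 2.10]{LX20}, see also \cite[Section 2.2]{Xu20}. The lc threshold of an $\mathfrak m_x$-primary ideal is computed by a Koll\'ar component.
\item \cite[Theorem 1.2, Corollary 1.4.3]{BCHM10}. If $a_{Z,\Delta}(E)\le1$ for some klt pair $(Z,\Delta)$, then $E$ is finitely generated. For a Weil divisor $N$, the algebra $\bigoplus_{m\in\Zz}\Oo_Z(mN)$ is finitely generated.
\item \cite[Corollary 1.4]{XZ21}. Let $x$ be closed and $n=\dim Z$. If $a_Z(w)^n\vol(w)\ge c>0$ for all divisorial $w$ centered at $x$, then each $\Qq$-Cartier Weil divisor has index at most $n^n/c$ at $x$.
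\item \cite[Theorem 1.1]{dFEM04}. If $x$ is a smooth closed point and $\fa$ is $\mathfrak m_x$-primary, the colength of $\fa$ is at least $n^n/(n!\lct(\fa)^n)$.
\item \cite[Theorem 1.4]{GKKP11}. Regular differential forms on the smooth locus extend to every resolution.
\end{enumerate}
\end{thm}

\section{An estimate for base loci}\label{sec: key}

\subsection{Fujita approximations}
We need Fujita approximations on which the relative canonical divisor has small degree. The idea of improving an approximation by an MMP and then differentiating the volume is borrowed from work on K-stability, cf.\ \cite{LX14,BoJ25}.

\begin{lem}\label{lem: fujita}
Let $G$ be a big $\Rr$-divisor on a smooth projective $n$-fold $Y_0$. There are birational morphisms $p_j\colon Y_j\to Y_0$ from smooth projective varieties and decompositions $p_j^*G\sim_\Rr P_j+F_j$, with $P_j$ nef and big and $F_j\ge0$, such that
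$$P_j^n\to\vol(G),\qquad (F_j+K_{Y_j/Y_0})\cdot P_j^{n-1}\to0,\qquad n\,p_j^*B\cdot P_j^{n-1}\to\tfrac{d}{ds}\big|_{s=0}\vol(G+sB)$$
for every $\Rr$-divisor $B$ on $Y_0$.
\end{lem}
\begin{proof}
We use two facts from \cite[Theorem A, Corollary 3.4]{BFJ09}. The volume is differentiable on the big cone. If $P$ is nef on a model over $Y_0$ and is bounded above by the pullback of a fixed divisor, then for $|s|\le1$,
\begin{equation}\label{eq: siu}
\vol(P+sB)\ge P^n+ns\,B\cdot P^{n-1}-Cs^2,
\end{equation}
with $C$ independent of $P$. We omit pullbacks and put $K:=K_{Y_0}$.

For $j\gg0$, choose an ample $\Qq$-divisor $M$ on a smooth model $Y$ such that $G-M$ is $\Rr$-linearly equivalent to an effective divisor and $M^n\ge\vol(G)-j^{-2}$. Then
$$\vol(M+K/j)\le\vol(M+K_Y/j)\le\vol(G+K/j),$$
and both ends tend to $\vol(G)$. By \cite{BCHM10}, $K_Y+jM$ has a birational ample model. Let $Y_j$ be a common resolution, and let $jP$ be the pullback of the ample divisor on that model. Then $K_{Y_j}+jM-jP$ is effective and exceptional over the ample model, so it has degree zero against $P^{n-1}$. By the Khovanskii--Teissier inequality,
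$$K_{Y_j}\cdot P^{n-1}=j(P^n-M\cdot P^{n-1})\le j(P^n)^{1-1/n}\left(\vol(G+K/j)^{1/n}-(M^n)^{1/n}\right).$$
The right side tends to $\frac1n\frac d{ds}|_{s=0}\vol(G+sK)$.

By the negativity lemma, $G+K/j-P$ is equivalent to an effective divisor. Fix $c$ with $cG-K$ big and put $P_j:=P/(1+c/j)$. Then $G\sim_\Rr P_j+F_j$ with $F_j\ge0$, and $P_j^n\to\vol(G)$. As $\vol(G+sB)\ge\vol(P_j+sB)$, using \eqref{eq: siu} for both signs of $s$ gives the third limit. For $B=G$ it shows $F_j\cdot P_j^{n-1}\to0$. For $B=K$, together with the previous paragraph, it shows $K_{Y_j/Y_0}\cdot P_j^{n-1}\to0$.
\end{proof}

\subsection{The estimate}

\begin{thm}\label{thm: key}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ nef, and let $A$ be an ample $\Rr$-divisor. Let $(\xi,D)$ be a twisted polyvector with $\Div\xi+D\ge\Delta$ and log discrepancy $b$. For each divisorial valuation $w$ and each $\eta>0$, there is an effective $\Gamma\sim_\Rr D+A$ with
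$$w(\Gamma)\le a_{X,\Delta}(w)-b(w)+\eta.$$
Given a prime divisor $V$ over $X$ with $a_{X,\Delta}(V)\ge1$, we may also require $\ord_V(\Gamma)\ge-b(V)$.
\end{thm}
\begin{proof}
We may assume $w=\ord_E$. Put $\tau:=\max\{0,-b(V)\}$, or $\tau:=0$ if no $V$ is given. Let $\sigma$ be the infimum of $w(\Gamma)$ over the effective $\Gamma\sim_\Rr D+A$ with $\ord_V(\Gamma)\geq\tau$. We must show that $\sigma\le a_{X,\Delta}(E)-b(E)$.

\medskip
\noindent\textbf{Step 1}. We choose birational models.

Let $\pi\colon Y_0\to X$ be a log resolution carrying $E$ and $V$. On any model $Y$, let $\Delta_Y$ be the crepant pullback of $\Delta$, and $\Delta_Y^+$ its positive part. We may choose an effective divisor $\Sigma_0$ with snc support such that $\pi^*A-\eta\Sigma_0$ is ample for $0<\eta\ll1$, and such that the support contains $E$, $V$, $\Delta_{Y_0}$, $\pi^*D$, $\Div_{Y_0}\xi$ and the exceptional locus. Put
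$$G:=\pi^*(D+A)-\tau V.$$
Assume for now that $G$ is big. This will be proved in Step 3.

We have $\Div_{Y_0}\xi+\pi^*D-\Delta_{Y_0}^+-\tau V\ge-R_0$ for an effective exceptional divisor $R_0$. If $\tau>0$, we may assume that $R_0$ does not contain $V$. Indeed, $\mult_V(\Div_{Y_0}\xi+\pi^*D)\ge-b(V)$, and $V$ is not a component of $\Delta_{Y_0}^+$. By the negativity lemma, $\vol(G+sR_0)=\vol(G)$ for $s\ge0$.

Take $p\colon Y=Y_j\to Y_0$ and $P=P_j$ from Lemma \ref{lem: fujita}. After passing to a higher model and perturbing $P$ slightly, we may assume that $P$ is ample, and that $F_j$, $p^*\Sigma_0$ and the exceptional locus are supported on a reduced snc divisor $\Sigma$. Put
$$F:=F_j+\tau p^*V,\qquad Z:=\Div_Y\xi+p^*\pi^*D.$$
Since $P$ is ample, $\mult_EF\ge\sigma$. For a $p$-exceptional divisor $Q$, the numbers $p_\xi(\ord_Q)$, $|\ord_Q(D)|$ and $\ord_Q(V)$ are at most $Ca_{Y_0}(Q)\le2C\mult_QK_{Y/Y_0}$. So, for a constant $C$ independent of $j$,
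\begin{equation}\label{eq: flux}
Z-\Delta_Y^+-F\ge-\Lambda,\qquad\Lambda:=F_j+p^*R_0+CK_{Y/Y_0}.
\end{equation}
By Lemma \ref{lem: fujita}, $\Lambda\cdot P^{n-1}\to0$ as $j\to\infty$.

\medskip
\noindent\textbf{Step 2}. We solve a Monge--Amp\`ere equation and apply the Bochner formula.

Normalize $dd^c$ so that $dd^c\log|z|^2=[z=0]$. We represent classes on $X$ by linear combinations of Fubini--Study forms and omit pullbacks. Let $\omega_A$ be a K\"ahler form representing $A/3$. Let $\Theta_D$ represent $D$, with $dd^cg_D=[D]-\Theta_D$, and put $\theta:=\Theta_D+3\omega_A$. By nefness, $K_X+\Delta$ has a representative $\Theta\ge-\omega_A/2$. Let $\mu$ be the associated finite measure. On $Y$ it is a smooth volume form times $\prod_Q|s_Q|^{-2\mult_Q\Delta_Y}$, and $\Ric\mu=[\Delta_Y]-\Theta$. Fix $0<\kappa\leq1$ with $\kappa\theta\le\omega_A/2$, and a K\"ahler form $\omega_Y$ on $Y$.

For $\varepsilon>0$ and a divisor $B=\sum c_QQ$ supported on $\Sigma$, put
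$$\ell_B:=\sum c_Q\log\left(1+\frac{\varepsilon}{|s_Q|^2}\right),\qquad[B]_\varepsilon:=[B]+dd^c\ell_B,\qquad\rho_\varepsilon:=\sum_{Q\subset\Sigma}\frac{\varepsilon}{|s_Q|^2+\varepsilon}.$$
The form $[B]_\varepsilon$ is smooth. If $B\ge0$, then $[B]_\varepsilon\ge-C_j\rho_\varepsilon\omega_Y$. Here and below, $C_j$ may depend on $j$ but not on $\varepsilon$.

By the Aubin--Yau theorem \cite{Yau78}, there is a smooth function $U_\varepsilon$ on $Y$ such that
$$\omega:=\theta-[F]_\varepsilon+dd^cU_\varepsilon\ \text{ is K\"ahler},\qquad\omega^n=e^{\kappa U_\varepsilon-\ell_{\Delta_Y}}\mu.$$
Fix $j$. Relative to a fixed K\"ahler form in the class $P$, the potential $u$ of $\omega$ solves $\omega^n=e^{\kappa u}g_\varepsilon\omega_Y^n$, where $g_\varepsilon$ converges in some $L^q$, $q>1$, to an almost everywhere positive function. By \cite{Kol98}, $u$ is bounded uniformly in $\varepsilon$. The Chern--Levine--Nirenberg inequality then bounds $\int|\log|s_\Sigma||\,\omega_Y\wedge\omega^{n-1}$ uniformly in $\varepsilon$. Hence
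\begin{equation}\label{eq: rho}
\int_Y\rho_\varepsilon\,\omega_Y\wedge\omega^{n-1}\to0\qquad(\varepsilon\to0).
\end{equation}

The equation gives
$$\Ric\omega=-\kappa\omega+\kappa\theta-\kappa[F]_\varepsilon+[\Delta_Y]_\varepsilon-\Theta\le R:=[\Delta_Y^+]_\varepsilon+\omega_A+C_j\rho_\varepsilon\omega_Y,$$
and we may assume $R\ge0$. The mean curvature of $\bigwedge^rT_Y$ has as eigenvalues the sums of $r$ eigenvalues of $\Ric\omega$, taken without repetition. These are at most $\tr_\omega R$. So the Bochner formula gives $\tr_\omega dd^c\log|\xi_0|^2_\omega\ge-\tr_\omega R$ for every local holomorphic section $\xi_0\ne0$ of $\bigwedge^rT_Y$. The function
$$h:=\log|\xi|_\omega^2+g_D+\ell_Z-U_\varepsilon$$
is locally the sum of such a $\log|\xi_0|^2_\omega$ and a smooth function. Therefore, as distributions,
$$\tr_\omega dd^ch\ge\tr_\omega\left(-R+[Z]_\varepsilon-\Theta_D-\omega+\theta-[F]_\varepsilon\right).$$
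By \eqref{eq: flux}, we get
\begin{equation}\label{eq: bochner}
\tr_\omega dd^ch\ge2\tr_\omega\omega_A-n-\tr_\omega\mathcal E,\qquad\mathcal E:=[\Lambda]_\varepsilon+C_j\rho_\varepsilon\omega_Y\ge0.
\end{equation}

Let $Y^\circ\subset Y\setminus\Sigma$ be the set where $|\ell_Z|,|\ell_F|,|\ell_{\Delta_Y}|\le1$. We regard it as a subset of $Y_0$. Using \eqref{eq: rho}, choose $\varepsilon=\varepsilon_j$ so small that, as $j\to\infty$,
\begin{equation}\label{eq: small}
\int_Y\mathcal E\wedge\omega^{n-1}\to0,\qquad\int_{Y\setminus Y^\circ}(\omega^n+\mu)\to0.
\end{equation}

\medskip
\noindent\textbf{Step 3}. We show that $G$ is big.

Integrating \eqref{eq: bochner} gives $P^n\ge\frac23A\cdot P^{n-1}-o(1)$. By the Khovanskii--Teissier inequality, $\vol(G)\ge(2/3)^nA^n$ whenever $G$ is big. Apply this with $sA$ in place of $A$, for $s\ge1$. The volume of $\pi^*(D+sA)-\tau V$ is continuous in $s$, is positive for $s\gg0$, and takes no value in $(0,(2/3)^nA^n)$. So it is positive at $s=1$.

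\medskip
\noindent\textbf{Step 4}. We bound a perturbation of $h$ outside a set of small measure.

From now on, constants are independent of $j$. Put $U:=U_\varepsilon-\ell_F$. Since $\theta+dd^cU=\omega+[F]$, it is a $\theta$-psh function on $Y_0$, with Lelong number at least $\sigma$ along $E$. The functions $U-\sup U$ lie in a compact subset of $L^1(Y_0)$. On $Y^\circ$, the measure $\omega^n$ is comparable with $e^{\kappa U}\mu$, and its mass tends to $\vol(G)>0$. It follows that $|\sup U|\le C$.

Choose $0<\alpha<1$ smaller than $a_{X,\Delta}(Q)$ for all components $Q$ of $\Sigma_0$. For small $\eta>0$, suitable Hermitian metrics, and $0<\eta'\ll\eta$, put
$$u_A:=\eta\log|s_{\Sigma_0}|^2+\eta'\sum_{Q\subset\Sigma_0}|s_Q|^{2\alpha}.$$
Then $\omega':=\omega_A+dd^cu_A$ is a K\"ahler metric on $Y_0\setminus\Sigma_0$ with cone angle $2\pi\alpha$. In particular, $\omega'^n/\mu\to\infty$ along $\Sigma_0$. The function $f:=h+u_A$ is continuous with values in $[-\infty,\infty)$. It is smooth where it is finite, and there
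$$\tr_\omega dd^cf\ge\tr_\omega\omega'-n-\tr_\omega\mathcal E.$$

Consider a point of $Y^\circ$ where $\tr_\omega\omega'\le n+1$. There $\omega'^n\le Ce^{\kappa U}\mu\le C\mu$. So the point lies in a fixed compact subset of $Y_0\setminus\Sigma_0$, and $U\ge-C$. From $\omega\ge\omega'/(n+1)$ and $\omega^n\le C\omega'^n$ we get $\omega\le C\omega'$. Thus $f\le C_1$ at this point, for a constant $C_1$.

Let $\chi$ be a smooth convex function which vanishes on $(-\infty,C_1]$ and has slope $1$ on $[C_1+1,\infty)$. Then $\chi(f)$ is smooth on $Y$, so
$$0=\int_Y\tr_\omega dd^c\chi(f)\,\omega^n\ge\int_{Y^\circ\cap\{f>C_1+1\}}\omega^n-n\int_{Y\setminus Y^\circ}\omega^n-n\int_Y\mathcal E\wedge\omega^{n-1}.$$
By \eqref{eq: small},
\begin{equation}\label{eq: measure}
\int_{Y^\circ\cap\{f>C_1+1\}}e^{\kappa U}\mu\to0\qquad(j\to\infty).
\end{equation}

\medskip
\noindent\textbf{Step 5}. We compare orders of growth along $E$.

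Take a small polydisc around a general point of $E\subset Y_0$, with coordinates $x$ such that $E=\{x_1=0\}$. Let $\omega_{\log}$ be the flat metric in the coordinates $(\log x_1,x_2,\dots,x_n)$. For small $\rho>0$, let $\mathcal A_\rho$ be the part of a smaller polydisc where $\rho<|x_1|<2\rho$.

The mean of a psh function over $|x_1|=\rho$ is convex in $\log\rho$. By the compactness noted in Step 4, the mean of $|U-\sup U|$ over a slightly larger annular region is therefore at most $C|\log\rho|$. Integration by parts then bounds the mean of $\tr_{\omega_{\log}}\omega$ over $\mathcal A_\rho$ in the same way. So on at least half of $\mathcal A_\rho$,
$$U\ge\sup U-C_2|\log\rho|,\qquad\omega\le C_2|\log\rho|\,\omega_{\log},$$
where $C_2$ is independent of $j,\rho,\kappa$ and $\eta$. Fix $\rho$. By \eqref{eq: small} and \eqref{eq: measure}, for $j\gg0$ one of these points lies in $Y^\circ$ and satisfies $f\le C_1+1$.

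At that point, $\omega^n/\omega_{\log}^n\ge C^{-1}\rho^{2a_{X,\Delta}(E)+\kappa C_2}$. Up to a power of $|\log\rho|$, the same lower bound holds for every product of $r$ eigenvalues of $\omega$. We also have $|\xi|^2_{\omega_{\log}}\ge C^{-1}\rho^{-2p_\xi(w)}$. Finally, $U\le\sigma\log\rho^2+C$, because of the bounds on $\sup U$ and on the Lelong number. Adding these estimates gives
$$C_1+1\ge\left(a_{X,\Delta}(E)-b(E)-\sigma+\kappa C_2+\eta\mult_E\Sigma_0\right)\log\rho^2-C\log|\log\rho|-C.$$
Letting $\rho\to0$ shows that the bracket is non-negative. Now let $\kappa,\eta\to0$.
\end{proof}

\section{Log canonical places}\label{sec: places}

\subsection{Finitely generated lc places}
In this subsection $x$ is a point of a klt variety $Z$, and valuations are centered on $\Spec\Oo_{Z,x}$. If $v$ is non-trivial and $a_Z(v)<\infty$, then $0<\lct(\fa_\bullet(v))\le a_Z(v)$.

\begin{prop}\label{prop: monotone}
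Let $v$ be non-trivial with $a_Z(v)<\infty$, and put $c:=\lct(\fa_\bullet(v))$. For every structure on $Z$ and every quasi-monomial $w\ge v$,
$$b(w)\le b(v)+a_Z(w)-c.$$
In particular, $b(w)\le b(v)$ if $w$ computes $c$ and $w(\fa_\bullet(v))=1$.
\end{prop}
\begin{proof}
It is enough to treat one twisted polyvector $(\xi,D)$. By increasing the weights of $w$ slightly, we may assume that $w$ is divisorial with rational values. Fix $\eta>0$. Using general elements of $\fa_m(v)$ for $m\gg0$, choose a $\Qq$-principal $\Delta$ such that $(Z,\Delta)$ is klt near $x$ and $v(\Delta)>c-\eta$. Shrink $Z$ so that it is affine, $(Z,\Delta)$ is klt, and $D$ is $\Rr$-principal.

We first approximate $v$ from below. Choose a log resolution $(Y,\Sigma)$ of $D$ and $\Delta$ for which $a_Z(r_Y(v))$ is within $\eta$ of its supremum over all models. Let $Y'$ be a higher model which resolves $\fc_Y$, and put $u:=r_{Y'}(v)$. Then $a_{Y,\Sigma}(u)=a_Z(u)-a_Z(r_Y(v))<\eta$, and $u$ agrees with $v$ on $\fc_Y$, $D$ and $\Delta$. Lemma \ref{lem: pole}(3) gives $b(u)<b(v)+\eta$. After decreasing the weights slightly, $u\le v$ is divisorial with rational values, and $u(\Delta)-b(u)>c-b(v)-2\eta$.

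Write $u=\lambda\ord_V$. Let $u',w'$ be the Gauss extensions of $u,w$ to $Z\times\mathbb A^1_s$ with $u'(s)=w'(s)=\lambda/k$, where $k$ is an integer and $\lambda/k<\eta$. Then $w'\geq u'$, and $b$ is unchanged by Lemma \ref{lem: pole}(2). The prime divisor corresponding to $u'$ has log discrepancy $ka_{Z,\Delta}(V)+1\ge1$.

Compactify $(Z,\Delta)\times\mathbb A^1$ to a projective klt pair $(X,\Delta_X)$ such that the complement of $Z\times\mathbb A^1$ supports an effective Cartier divisor. For instance, take a log resolution of a closure in projective space, give the exceptional divisors coefficients close to $1$, and pass to the relative ample model. Extend $D+\Delta$ to an $\Rr$-Cartier divisor $D_X$ with $\Div\xi+D_X\ge\Delta_X$. Add the same general ample $\Qq$-divisor to $\Delta_X$ and $D_X$, to make $K_X+\Delta_X$ nef. Theorem \ref{thm: key} now gives an effective $\Rr$-Cartier divisor $\Gamma$ with
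$$u(\Delta)-b(u)\le u'(\Gamma)\le w'(\Gamma)\le a_Z(w)-b(w)+2\eta.$$
Let $\eta\to0$.
\end{proof}

\begin{cor}\label{cor: fg}
Let $v$ be as in Proposition \ref{prop: monotone}.
\begin{enumerate}
\item Given finitely many structures and $\eta>0$, there is a multiple $w\ge v$ of a finitely generated divisor such that $b(w)\le b(v)+\eta$ for each of them.
\item If a structure is lc and $b(v)\le0$, then a multiple of some finitely generated lc place is $\ge v$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm: quoted}(1), $c$ is computed by a quasi-monomial $w_0$ with $w_0(\fa_\bullet(v))=1$. Write it as a monomial valuation with $\Qq$-linearly independent weights. On the corresponding cone, each $b$ is linear near $w_0$, by Lemma \ref{lem: pole}(3). The function $\varphi(u):=a_Z(u)-c\,u(\fa_\bullet(v))\ge0$ is convex and homogeneous, and it vanishes at $w_0$. So it is Lipschitz near the ray of $w_0$. By Dirichlet's approximation theorem, there are primitive integral points $\ord_E$, in directions arbitrarily close to $w_0$, with $\varphi(\ord_E)<1$. Such an $E$ is finitely generated by Theorem \ref{thm: quoted}(3).

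Now (1) follows from $b(w_0)\le b(v)$ and continuity. In (2), the linear function $b$ is non-negative near $w_0$ and $b(w_0)\le0$. So it vanishes near $w_0$.
\end{proof}

\begin{cor}\label{cor: uniform}
If $\Aa=(X,\Ff,B,t)$ is klt and $t<1$, then there is $\delta>0$ with $b\ge\delta a_X$ on divisorial valuations.
\end{cor}
\begin{proof}
Otherwise there are $v_k$ with $a_X(v_k)=1$ and $b(v_k)\to0$. A cluster point $v$ has $a_X(v)\le1$ and $b(v)\le0$. By Lemma \ref{lem: pole}(3), $b-(1-t)a_X$ is bounded below by a continuous function which vanishes at the trivial valuation. So $v$ is non-trivial, and Corollary \ref{cor: fg}(2) gives an lc place, a contradiction.
\end{proof}

\subsection{Koll\'ar components}

\begin{defn}\label{defn: ftv}
Fix a positive integer $I$. A \emph{foliated $\Tt$-variety} is a klt variety $Z$ with a faithful action of a torus $\Tt$ and an lc twisted polyvector $(\xi,\frac1I\Div g)$, where $g$ is a semi-invariant rational function, and $\xi$ is invariant and spans the determinant of a foliation $\Ff$.

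We put $\Delta:=\Div\xi+\frac1I\Div g$. Let $S$ be the complement of the open set where $Z$ is smooth, the regular tensor $g\,\xi^{\otimes I}$ does not vanish, and the span of $\Ff$ and $\operatorname{Lie}\Tt$ has maximal rank. An lc center is \emph{special} if it is contained in $S$.
\end{defn}

\begin{prop}\label{prop: kollar}
Let $W$ be an invariant lc center of a foliated $\Tt$-variety $Z$.
\begin{enumerate}
\item Some invariant lc place $E$ is a Koll\'ar component over the generic point of $W$.
\item For such an $E$, let $\operatorname{Bad}(E)\subsetneq W$ be the complement of the open set over which $E$ is finitely generated and $(Z_E,E)$ is plt. Then each irreducible component of $\operatorname{Bad}(E)$ is an invariant lc center.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Work at the generic point of $W$. By Subsection \ref{subsec: torus}, $W$ is the center of an invariant lc place $v$. In the proof of Corollary \ref{cor: fg}, replacing $\ord_E$ by $\ord_E^\Tt$ increases neither $\varphi$ nor $b$. So there is an invariant finitely generated lc place $E_0$ with center $W$. By Theorem \ref{thm: quoted}(2), a Koll\'ar component $E$ computes $\lct(\fa_\bullet(\ord_{E_0}))$. It is monomial on an equivariant log resolution, hence invariant. It is an lc place by Proposition \ref{prop: monotone}.

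(2) Work at a generic point $x$ of $\operatorname{Bad}(E)$. Put $\fa_\bullet:=\fa_\bullet(\ord_E)$ and $c:=\lct(\fa_\bullet)\le a_Z(E)$. Wherever $E$ is finitely generated,
$$a_{Z_E,E}(w)=a_Z(w)-a_Z(E)\,w(\fa_\bullet).$$
If $c<a_Z(E)$, a quasi-monomial valuation computing $c$ therefore has center $x$. If $c=a_Z(E)$, then $E$ is finitely generated at $x$ by Theorem \ref{thm: quoted}(3), and $(Z_E,E)$ is lc but not plt. So again $c$ is computed by a quasi-monomial valuation centered at $x$. In both cases this valuation has $b\le0$ by Proposition \ref{prop: monotone}. By Corollary \ref{cor: fg}(2), $x$ is the center of an lc place.
\end{proof}

\subsection{Special lc centers}
Sublevel sets of $b$ need not have bounded $a_Z$. The next lemma uses the integrability of $\Ff$ to get around this. The treatment of lattices is modeled on the theory of regular singular connections, cf.\ \cite{GL73}.

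\begin{lem}\label{lem: truncation}
Let $Z$ be an affine open subset of a foliated $\Tt$-variety with $K_Z\sim_\Qq0$. There is a constant $C_0$ with the following property. For each divisorial $v$ with $v(\Ii_S)=1$ and $b(v)\le1$, there is a valuation $v'\le v$ centered on $Z$ with
$$v'(\Ii_S)=1,\qquad b(v')\le b(v),\qquad a_Z(v')\le C_0.$$
\end{lem}
\begin{proof}
Cover $Z\setminus S$ by finitely many principal open sets with \'etale coordinates $y_1,\dots,y_r$, $z_1,\dots,z_q$ such that $\Ff$ has a basis $\zeta_k=\partial_{y_k}+\sum_lg_{kl}\partial_{z_l}$. One of them, $\{h\ne0\}$, satisfies $v(h)\le C$. Here and below, $C$ is an integer independent of $v$. Each fixed regular function on this chart has value at least $-C$. For regular $f$ on $Z$ we have $v(\partial_z^\alpha f)\ge-C|\alpha|$.

\medskip
\noindent\textbf{Step 1}. We find a stable lattice at bounded distance from the standard one.

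Let $T_v$ be the $\Oo_v$-lattice of derivations which do not decrease $v$. It is closed under the Lie bracket. Let $\eta_1,\dots,\eta_r$ be a basis of its intersection with $\Ff$. Then
$$\eta_1\wedge\dots\wedge\eta_r=e\,\zeta_1\wedge\dots\wedge\zeta_r,\qquad v(e)=p_{\zeta_1\wedge\dots\wedge\zeta_r}(v)\le C.$$
Identify the normal space of $\Ff$ with $K^q$ using the $\partial_{z_l}$. The bracket with $\eta_i$ acts on it as
$$\nabla_i=\eta_i-G_i,\qquad G_i:=\sum_k\eta_i(y_k)\,(\partial g_{kl}/\partial z_m)_{l,m},$$
and the entries of $G_i$ have value at least $-C$. The image of $T_v$ in $K^q$ is a lattice stable under every $\nabla_i$. Write it as $\bigoplus c_l\Oo_ve_l$, where $e_1,\dots,e_q$ is a basis of $\Oo_v^q$, and $n_l:=v(c_l)$ is non-decreasing in $l$. In the basis $(e_l)$, the $(l,m)$ entry of each connection matrix has value at least $\max\{-C,n_l-n_m\}$.

Let $M$ be a large integer. Define $n'_1:=M$ and $n'_{l+1}-n'_l:=\min\{n_{l+1}-n_l,C\}$. Then $n'_l-n'_m\le\max\{-C,n_l-n_m\}$ for all $l,m$, so the lattice with exponents $n'_l$ is also stable. Let $P$ be a matrix whose columns are a basis of it. The entries of $P$, $P^{-1}$ and $P^{-1}\nabla_iP$ have values at least $M$, $-M-qC$ and $0$, respectively.

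\medskip
\noindent\textbf{Step 2}. We thicken $v$ along this lattice.

Let $\widehat K\langle u_1,\dots,u_q\rangle$ be the Tate algebra over the completion of $(K,v)$, with its Gauss valuation. For $M\gg C$, the Taylor series
$$\phi(f):=\sum_\alpha\frac{\partial_z^\alpha f}{\alpha!}(Pu)^\alpha$$
embeds the coordinate ring of the chart in this algebra. Let $v'$ be the induced valuation. For regular $f$ on $Z$,
$$\min\{v(f),M-C\}\le v'(f)\le v(f).$$
So, for $M$ large and independent of $v$, we have $v'(\Ii_S)=1$, and $v'$ agrees with $v$ on any fixed finite set of units of the chart.

Extend $\eta_i$ to a derivation $\tilde\eta_i$ of the Tate algebra by requiring
$$\tilde\eta_i(z+Pu)=\sum_k\eta_i(y_k)\,\phi(g_{k\bullet}).$$
This says that $\tilde\eta_i(u)=-P^{-1}(\nabla_iP)u+P^{-1}R$, where the Taylor remainder $R$ has value at least $2M-C$. For $M\gg C$ the right side is integral. Thus $\tilde\eta_i$ does not decrease the Gauss valuation, and neither does $\partial_{u_l}$. Checking on the coordinates, we find
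$$\tilde\eta_i\circ\phi=\sum_k\eta_i(y_k)\,\phi\circ\zeta_k,\qquad\partial_{u_l}\circ\phi=\sum_mP_{ml}\,\phi\circ\partial_{z_m}.$$
Taking determinants of logarithmic derivatives gives
$$p_{\zeta_1\wedge\dots\wedge\zeta_r}(v')\le v(e),\qquad p_{\partial_{y_1}\wedge\dots\wedge\partial_{z_q}}(v')\le v(e)+v(\det P).$$
The tensor $g\,\xi^{\otimes I}$ and a pluri-anticanonical generator of $Z$ differ from powers of these two polyvectors by fixed units of the chart. Hence $b(v')\le b(v)$, and $a_Z(v')$ is bounded.
\end{proof}

\begin{prop}\label{prop: special centers}
Let $Z$ be a foliated $\Tt$-variety.
\begin{enumerate}
\item There are finitely many maximal special lc centers, and they are invariant.
\item If a closed point $z$ lies on no special lc center, then there is $\delta>0$ with $b(v)\ge\delta\,v(\Ii_S)$ for all divisorial $v$ centered at $z$.
\end{enumerate}
\end{prop}
\begin{proof}
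Invariance follows from finiteness, since $\Tt$ is connected. For the rest we may shrink $Z$ as in Lemma \ref{lem: truncation}. The set
$$\mathcal K:=\{v\mid v(\Ii_S)=1,\ a_Z(v)\le C_0,\ b(v)\le0\}$$
of valuations centered on $Z$ is compact. By Corollary \ref{cor: fg}(2), applied at the center of $v$, the center of each $v\in\mathcal K$ is a special lc center. By Lemma \ref{lem: truncation}, each special lc center is contained in one of these.

Let $W$ be a component of the closure of the union of these centers. For $f\notin\Ii_W$, the closed sets $\{v\in\mathcal K\mid v(f)=0\}$ are non-empty, and this family is closed under finite intersections. A valuation in all of them has a center containing $W$, hence equal to $W$. This proves (1).

If (2) fails, there are $v_k$ centered at $z$ with $v_k(\Ii_S)=1$ and $b(v_k)\to0$. A cluster point of the $v_k'$ from Lemma \ref{lem: truncation} lies in $\mathcal K$. It vanishes on every regular $f$ with $f(z)\ne0$, so its center passes through $z$. This is a contradiction.
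\end{proof}

\section{Existence of the MMP and structures of general type}\label{sec: gt}

In this section $X$ is a projective $\Qq$-factorial klt variety of dimension $n$.

\subsection{Existence of the steps}
Let $\mathcal P\subset N^1(X)$ be the open convex set of classes $K_X+\Delta+A$, with $(X,\Delta)$ klt and $A$ ample. It contains all large multiples of any ample class.

\begin{lem}\label{lem: flow}
Consider a structure on $X$ with divisor $D$ and log discrepancy $b$.
\begin{enumerate}
\item $b\le a_X$ on divisorial valuations.
\item Suppose that the structure is lc, $L\in\mathcal P$ is ample, and $L+sD$ is nef for some $s\geq0$. Then $L+s'D\in\mathcal P$ for $0\le s'<s+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L\in\mathcal P$ be ample. Write $L\equiv K_X+\Delta+2A$, with $(X,\Delta)$ klt, and with $K_X+\Delta$ and $A$ ample. Apply Theorem \ref{thm: key} to $(\xi_i,D_i+\Delta)$, for each twisted polyvector $(\xi_i,D_i)$ of the structure, and take the convex combination. We find that $G:=D+\Delta+A$ is big, with asymptotic orders of vanishing
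$$0\le\sigma_w(G)\le a_X(w)-b(w).$$
This proves (1).

If $b\ge0$, choose a small $\eta>0$ and a $\Qq$-divisor $G'$ such that $G'-(1-\eta)G$ and $G+A-G'$ are ample. Then $\sigma_w(G')\le(1-\eta)a_X(w)$ for all divisorial $w$. By Theorem \ref{thm: quoted}(1), there is a klt pair $(X,\Delta')$ with $\Delta'\sim_\Qq G'$. So $L+D\equiv K_X+G+A$ lies in $\mathcal P$. Now (2) follows by convexity and induction, because $L+(s'-1)D$ is ample for $1\le s'<s+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: steps}]
We prove the theorem for any lc structure, with divisor $D$. Let $\mathcal R$ be the set of $D$-negative extremal rays having the two stated properties. For ample $A$, only finitely many of them are $(D+A)$-negative, because $A\cdot C\le4n$ for those. So the cone $\overline{NE}(X)_{D\ge0}+\sum_{R\in\mathcal R}R$ is closed. It suffices to show that it equals $\overline{NE}(X)$.

If not, some nef class $H$ which is not ample is positive on all its non-zero elements. Then $kH-D$ is ample for $k\gg0$. After rescaling, $H=L+sD$ with $L\in\mathcal P$ ample and $s>0$. By Lemma \ref{lem: flow}, $H+\frac12D\equiv K_X+\Delta$ for a klt pair $(X,\Delta)$. The face $H^\perp$ is $D$-negative, hence $(K_X+\Delta)$-negative. The classical cone theorem gives an extremal ray in this face, spanned by a rational curve $C$ with $-(K_X+\Delta)\cdot C\le2n$. This ray lies in $\mathcal R$, a contradiction.

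Contractions and flips are now those of klt pairs, so they exist by \cite{BCHM10}.
\end{proof}

\subsection{Finiteness of MMPs}

\begin{proof}[Proof of Theorem \ref{thm: finite}]
The last assertion reduces to the first. Indeed, for small rational $\eta>0$, let $A'\sim_\Rr A+\eta(K_\Aa-K_X)$ be a general effective divisor with very small coefficients, rational if the data are. Then $(X,\Ff,(1-\eta)B+A',(1-\eta)t)$ is klt, and its canonical divisor is equivalent to $K_\Aa+A$.

Put $D:=K_\Aa$. A \emph{model} will mean the outcome $X\dashrightarrow X'$ of finitely many birational steps of a $D$-MMP. We keep the same names for strict transforms. Fix ample Cartier divisors $H_1,\dots,H_\rho$ which span $N^1(X)$.

\medskip
\noindent\textbf{Step 1}. We bound the Cartier indices on all models.

By Corollary \ref{cor: uniform}, $b\ge\delta a_X$. Take a small $\eta>0$. In case (1), put $D_0:=D$ and $\Theta:=\eta D$. In case (2), put $D_0:=D-\eta B$ and $\Theta:=\eta B$. Lc thresholds of effective divisors in a fixed numerical class are bounded below by a positive number. So we may assume that the structure with divisor $D_0+\Gamma$ is lc for every effective $\Gamma\sim_\Rr\Theta$. Since $D_0+\Theta$ is a positive multiple of $D$, these structures remain lc on every model $X'$. They also remain lc if we remove a part of $\Gamma$. Choose a rational $c>0$ such that all $\frac12\Theta\pm cH_k$ are big.

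By Lemma \ref{lem: flow}(1), $c\,w(\Gamma)\le a_{X'}(w)$ on $X'$, for every effective $\Gamma\sim_\Qq H_1$ on $X$ and every divisorial $w$. Suppose that $w$ is centered at a closed point of $X'$. Comparing $h^0(X,mH_1)$ with the colengths of the ideals $\fa_\lambda(w)$, we find such $\Gamma$ with $w(\Gamma)^n$ at least arbitrarily close to $H_1^n/\vol(w)$. Here $H_1^n$ is computed on $X$. So $a_{X'}(w)^n\vol(w)\ge c^nH_1^n$. By Theorem \ref{thm: quoted}(4), a fixed multiple of every Weil divisor on every model is Cartier.

\medskip
\noindent\textbf{Step 2}. We show that finitely many classes of extremal rays occur.

We embed $N_1(X')$ in $N_1(X)$ by the dual of the pushforward of divisors. Let $C$ be a curve of minimal degree in a $D$-negative extremal ray of $X'$. By the proof of Theorem \ref{thm: steps}, $D'\cdot C\ge-4n$ for the divisor $D'$ of any lc structure on $X'$.

In case (1), the classes $(1+\eta/2)D\pm cH_k$ are classes of lc structures on $X'$. So $|H_k\cdot C|\le4n/c$.

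In case (2), this holds for $D-cH_k$, so $H_k\cdot C\le4n/c$. By Step 1 and rationality, $-D\cdot C$ has a positive lower bound independent of $X'$ and $C$. So there is $c'>0$ such that every $D$-MMP is a $(D+c'H_k)$-MMP, and $D+c'H_k$ is the class of an lc structure on $X$. This structure stays lc on $X'$, which gives $H_k\cdot C\ge-4n/c'$.

By Step 1, the class of $C$ therefore lies in a finite set $\mathcal C\subset N_1(X)$, independent of $X'$. We have also shown that on each model, the classes of lc structures contain a neighborhood of a positive multiple of $D$.

\medskip
\noindent\textbf{Step 3}. We show that finitely many models are minimal.

Suppose that $D$ is nef on $X'$. By Step 2, a positive multiple of $D$ is numerically $D_1+A_1$, with $D_1$ the divisor of an lc structure on $X'$ and $A_1$ ample. Apply Lemma \ref{lem: flow}(2) to $D_1$, with $L=kA_1$ and $s=k\gg0$. A multiple of $D$ is then $\Rr$-linearly equivalent to $K_{X'}+\Delta+A$, with $(X',\Delta)$ klt and $A$ ample. Hence $D$ is semi-ample on $X'$.

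Any other model on which $D$ is nef is isomorphic to $X'$ in codimension one, since both contract exactly the support of $N_\sigma(D)$. So it is a minimal model of one fixed klt pair with big boundary. There are finitely many of these, by \cite[Theorem E]{BCHM10}.

\medskip
\noindent\textbf{Step 4}. We conclude.

On any model $X'$, run a $D$-MMP with scaling of a general ample divisor. Distinct rays of $\mathcal C$ in $N_1(X')$ give distinct scaling numbers. The same ray cannot occur at two consecutive steps. Indeed, after a flip the opposite ray is effective, and after a divisorial contraction the ray does not lie in $N_1$ of the new model. So this MMP reaches a minimal model in at most $|\mathcal C|$ steps.

A step $X_1\dashrightarrow X_2$ between models is determined by $X_2$ up to finitely many choices. If it is a flip, it is determined by the flipped ray, which is spanned by an element of $-\mathcal C$. If it contracts a divisor $E$, then $E$ is a component of $N_\sigma(D)$ and $X_1=(X_2)_E$. By Step 3, there are finitely many models. No model occurs twice in an MMP, because $b$ increases. The theorem follows.
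\end{proof}

\section{A vanishing theorem for the normal bundle}\label{sec: bott}

\subsection{Degeneration of ideals}

\begin{lem}\label{lem: degenerate}
Let $\Gm$ act on an affine klt variety $Y$, fixing a closed point $o$. Consider finitely many twisted polyvectors $(\xi,\frac1I\Div g)$ with $\xi$ and $g$ semi-invariant. Let $\fa$ be an $\mathfrak m_o$-primary ideal, and let $\fa'$ be its flat limit under the action. Let $v$ be centered at $o$ with $a_Y(v)<\infty$. Then there is a divisorial $w$ centered at $o$ such that $w(\fa')\ge v(\fa)$, and $b(w)\le b(v)+1$ for each of the twisted polyvectors.
\end{lem}
\begin{proof}
Take the Gauss extension of $v$ with $v(s)=0$, and transport it by $(y,s)\mapsto(s\cdot y,s)$. This gives a valuation $\tilde v$ on $Y\times\mathbb A^1$ with center $o\times\mathbb A^1$ and finite log discrepancy. By semi-invariance, $b(\tilde v)=b(v)$. Its value on the ideal of the flat family from $\fa$ to $\fa'$ is $v(\fa)$. Corollary \ref{cor: fg}(1), applied at $(o,0)$, gives a multiple $\tilde w\ge\tilde v$ of a finitely generated divisor with $b(\tilde w)\le b(v)+1$.

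Let $\fb_\lambda\subset\Oo_{Y,o}$ be the restriction of $\fa_\lambda(\tilde w)$ to $s=0$. It is $\mathfrak m_o$-primary for $\lambda>0$, and $\fa'\subset\fb_{v(\fa)}$. Choose $\lambda_0>0$ with $\fb_{k\lambda_0}=\fb_{\lambda_0}^k$ for all $k$. Let $w$ be a Rees valuation of $\fb_{\lambda_0}$, scaled so that $w(\fb_{\lambda_0})=\lambda_0$. Then $w(\fb_\lambda)\ge\lambda$ for all $\lambda$, so $w(\fa')\ge v(\fa)$.

Put $d:=\dim Y$. As $w$ is a Rees valuation, there are $f_1,\dots,f_d\in\fb_{\lambda_0}$ of value $\lambda_0$ such that $f_2/f_1,\dots,f_d/f_1$ give a transcendence basis of its residue field. The forms $\dlog f_i$ are then a basis of the logarithmic differentials at $w$, so they compute $p_\xi(w)$. Lift the $f_i$ to $\fa_{\lambda_0}(\tilde w)$. Since $\xi$ is tangent to the fibers of $s$, this shows that
$$g\cdot\xi(df_{i_1},\dots,df_{i_r})^I\in\fb_{I(r\lambda_0-b(\tilde w))}.$$
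Hence $b(w)\le b(\tilde w)$.
\end{proof}

\subsection{The vanishing theorem}
Let $Z$ be a foliated $\Tt$-variety. Choose an invariant rational volume form $\Omega$, and let $\omega$ be its contraction with $\xi$. Then $\omega$ is an invariant form defining $\Ff$. With $K_Z=\Div\Omega$ and $N:=\Div\omega=K_Z-K_\Ff$, we have
\begin{equation}\label{eq: KN}
K_Z+\Delta=N+\tfrac1I\Div g.
\end{equation}

\begin{thm}\label{thm: bott}
Let $z\in Z$ be a closed point on no special lc center. Then near $z$, a positive multiple of $N$ is the divisor of a $\Tt$-invariant rational function, and $(Z,\Delta)$ is klt.
\end{thm}
\begin{proof}
We may assume that $Z$ is affine.

\medskip
\noindent\textbf{Step 1}. We reduce to a statement about weights.

By Theorem \ref{thm: quoted}(3), $\tilde Z:=\Spec\bigoplus_{m\in\Zz}\Oo_Z(mN)\sigma^m$ is a normal affine variety. It has an action of $\tilde\Tt:=\Tt\times\Gm$, and it is a $\Gm$-torsor over the smooth locus of $Z$. This torsor has the same regular functions as $\tilde Z$, so its complement has codimension at least two. Hence the divisors of $\Omega\wedge\dlog\sigma$ and of $\sigma$ are the pullbacks of $K_Z$ and of $N$. A $\Gm$-invariant divisorial valuation over $\tilde Z$ restricts non-trivially to $Z$, with the same log discrepancy. So $\tilde Z$ is klt.

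Let $\tilde z$ be a point of the closed $\Gm$-orbit over $z$. We will prove:
\begin{quote}
$(*)$\quad Every one-parameter subgroup of $\tilde\Tt$ which fixes $\tilde z$ has weight zero on $\sigma$.
\end{quote}
Assume $(*)$. Then the weight of $\sigma$ lies in the $\Qq$-span of the weights of the regular semi-invariants not vanishing at $\tilde z$. So $\sigma^m=fe$ for some $m>0$, where $f$ is $\tilde\Tt$-invariant and $e$ is a semi-invariant unit near $\tilde z$. By the choice of $\tilde z$, the function $e$ is a unit over a neighborhood of $z$. Thus $mN=\Div f$ near $z$.

By \eqref{eq: KN}, for divisorial $v$, the difference $a_{Z,\Delta}(v)-b(v)$ is the order of $\omega/f^{1/m}$ as a logarithmic form. It is non-negative, by Theorem \ref{thm: quoted}(6) on the quasi-\'etale cover defined by $f^{1/m}$. So a divisor with $a_{Z,\Delta}\le0$ is an lc place. Its center lies in $\Supp\Delta\subset S$, so it does not pass through $z$. Hence $(Z,\Delta)$ is klt near $z$.

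\medskip
\noindent\textbf{Step 2}. Assuming that $(*)$ fails, we construct a foliation transverse to the subgroup.

Let $\theta$ be the vector field of a subgroup violating $(*)$. Let $\tilde\Ff$ be the pullback of $\Ff$, and let $\tilde S$ be the preimage of $S$. The determinant of $\tilde\Ff$ is spanned by $\tilde\xi:=\xi\wedge\sigma\partial_\sigma$. Let $\tilde b$ be the log discrepancy of $(\tilde\xi,\frac1I\Div g)$. By definition, $\tilde b(v)\ge b(v|_{\Cc(Z)})$. So Proposition \ref{prop: special centers}(2) gives $\delta>0$ with
\begin{equation}\label{eq: coercive}
\tilde b(v)\ge\delta\,v(\Ii_{\tilde S})\quad\text{for all divisorial $v$ centered at $\tilde z$}.
\end{equation}

The semi-invariant form $\tilde\omega:=\omega/\sigma$ defines $\tilde\Ff$ and has no zeros or poles in codimension one. Let $\Gg$ be the foliation spanned by $\tilde\Ff$ and $\operatorname{Lie}\tilde\Tt$. It is defined by the contraction $\omega_\Gg$ of $\tilde\omega$ with suitable elements of $\operatorname{Lie}\tilde\Tt$. By integrability, $d\omega_\Gg=\alpha\wedge\omega_\Gg$ for a rational section $\alpha$ of $\Gg^*$. Equivalently, $L_\zeta\omega_\Gg=\alpha(\zeta)\omega_\Gg$ for $\zeta\in\Gg$.

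Since the torus is commutative and preserves $\tilde\Ff$, we also have $L_\zeta\tilde\omega=\alpha(\zeta)\tilde\omega$ for $\zeta$ in $\tilde\Ff$ or in $\operatorname{Lie}\tilde\Tt$. Thus $\alpha$ is regular on $\tilde\Ff$ in codimension one, it is regular on $\Gg$ outside $\tilde S$, and $\alpha(\theta)$ is a non-zero constant. We rescale $\theta$ so that $\alpha(\theta)=1$.

The kernel $\Hh\subset\Gg$ of $\alpha$ is defined by the closed form $d\omega_\Gg$. So it is a $\theta$-invariant foliation. Let $\rho$ be its rank. Outside $\tilde S$ we have $\Gg=\Hh\oplus\Oo\theta$. Write
$$\tilde\xi=\xi_0+\theta\wedge\xi_1,\qquad\xi_1:=\iota_\alpha\tilde\xi.$$
Each non-zero $\xi_i$ is semi-invariant and tangent to $\Hh$, and $(\xi_i,\frac1I\Div g)$ is a twisted polyvector. Choose also finitely many semi-invariant regular polyvectors $\eta_l$ which generate $\det\Hh$.

Put $Y:=\tilde Z\times\tilde Z$ and $o:=(\tilde z,\tilde z)$, and let $\Gm^2$ act by the given subgroup on each factor. Let $\mathcal X$ be the finite set of twisted polyvectors on $Y$ obtained from the $(\xi_i,\frac1I\Div g)$ and the $(\eta_l,0)$ on either factor. They are all tangent to $\Hh\times\Hh$, which has rank $2\rho$.

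\medskip
\noindent\textbf{Step 3}. We construct valuations which follow the leaves of $\Hh\times\Hh$ closely.

Choose a principal open set $\{h\ne0\}\subset Y$ with \'etale coordinates $(y,y')$ on which $\Hh\times\Hh$ has a basis of commuting vector fields $\zeta_k=\partial_{y_k}+\sum_lg_{kl}\partial_{y'_l}$, $1\le k\le2\rho$. We may assume that both copies of $g$ are units there. Let $\gamma\colon\Spec\Cc[[s]]\to Y$ be an arc through $o$ with $\gamma^*h\ne0$. There is an integer $C$ such that applying any $l$ of the derivations $\zeta_k,\partial_{y'_i}$ to a regular function on $Y$ gives a function of order at least $-Cl$ along $\gamma$. For a positive integer $m$, put
$$\phi_m(f):=\gamma^*\exp(s^{m+C}u'\cdot\partial_{y'})\exp(s^{1+C}u\cdot\zeta)f\ \in\ \Cc[[s,su,s^mu']].$$
This is a Taylor expansion in formal coordinates at the generic point of $\gamma$, so $\phi_m$ is an injective ring homomorphism. The valuation $v_m:=\ord_s\circ\,\phi_m$ is centered at $o$.

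The derivations $\partial_u,\partial_{u'}$ do not decrease $\ord_s$, and the Jacobian of $\phi_m$ with respect to them is non-zero. So $a_Y(v_m)<\infty$. From $\partial_{u_k}\circ\phi_m=s^{1+C}\phi_m\circ\zeta_k$ we get $p_{\zeta_k}(v_m)\le1+C$. Also $v_m(h)\le\ord_s\gamma^*h$. So the log discrepancies at $v_m$ of the members of $\mathcal X$ are bounded above, independently of $m$. Finally, modulo $s^m$, the series $\phi_m(f)$ is a polynomial of degree less than $m$ in $s,su_1,\dots,su_{2\rho}$. So $\fa_m(v_m)$ has colength at most $m^{2\rho+1}$.

Apply Lemma \ref{lem: degenerate} to the two factors of $\Gm^2$ in turn, and then Subsection \ref{subsec: torus}. We obtain an invariant ideal $\fa$ and an invariant divisorial valuation $w$ centered at $o$ such that
\begin{equation}\label{eq: thin}
\operatorname{colength}(\fa)\le m^{2\rho+1},\qquad w(\fa)\ge m,\qquad b(w)\le C\ \text{ for all members of }\mathcal X.
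\end{equation}
From here on, constants are independent of $m$.

\medskip
\noindent\textbf{Step 4}. We derive a contradiction.

Since $w$ is invariant, $p_\theta(w)\le0$ for both copies of $\theta$. By Lemma \ref{lem: pole}, the restriction of $w$ to either factor has $\tilde b\le C$. By \eqref{eq: coercive}, its value on $\Ii_{\tilde S}$ is at most $C$.

Fix generators $x_i$ of the coordinate ring of $\tilde Z$ which vanish at $\tilde z$. The polyvectors $\theta\wedge\eta_l$ have no common zero outside $\tilde S$. So the functions $(\theta\wedge\eta_l)(dx_{i_0},\dots,dx_{i_\rho})$ generate an ideal containing a power of $\Ii_{\tilde S}$. On each factor, one of them has $w$-value at most $C$. Taking the exterior product over the two factors, we obtain a polyvector $\Xi$ on $Y$ and functions $f_1,\dots,f_{2\rho+2}\in\mathfrak m_o$ with
$$p_\Xi(w)\le C,\qquad w(\Xi(df_1,\dots,df_{2\rho+2}))\le C.$$

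By the chain rule, the restriction of $w$ to the polynomial ring $\Cc[f_1,\dots,f_{2\rho+2}]$ has log discrepancy at most $2C$. So the intersection of $\fa$ with this ring has lc threshold at most $2C/m$. By Theorem \ref{thm: quoted}(5), its colength is at least a positive constant times $m^{2\rho+2}$. For $m\gg0$ this contradicts \eqref{eq: thin}.
\end{proof}

\section{Termination of foliated flips}\label{sec: term}

\subsection{Crossings and chains}
We need a class of birational maps which contains flips and is preserved by restriction to lc places.

\begin{defn}
Let $Z$ be a foliated $\Tt$-variety, and let $\chi$ be the weight of $g$. A good quotient $Z\to U$ is a \emph{crossing} if the general orbit is closed and $\ker\chi$ acts with finite stabilizers.

We write $Z^\pm$ for the semistable locus of $\pm\chi$ over $U$. This is the set of points at which, locally over $U$, some regular function of weight $\pm k\chi$ with $k>0$ does not vanish. We put $V^\pm:=Z^\pm/\Tt$.
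\end{defn}

We recall some elementary GIT. The \emph{weight cone} of a point is spanned by the weights of the regular semi-invariants not vanishing there. Only finitely many cones occur. The annihilator of the cone is the Lie algebra of the stabilizer, and each face is the cone of a point in the orbit closure.

In a crossing, it follows that $\pm\chi$ is interior to the weight cone of each point of $Z^\pm$, and that the stabilizers on $Z^\pm$ are finite. The morphisms $V^\pm\to U$ are projective and birational. The divisor $\frac1I\Div g$ descends to $\Qq$-Cartier divisors $D^\pm$ on $V^\pm$, and $\pm D^\pm$ is ample over $U$. The set $Z^-\cap Z^+$ consists of the closed orbits with finite stabilizers. So it is the preimage of $U\setminus\Phi$ for a closed set $\Phi\subsetneq U$, and $V^\pm\to U$ is an isomorphism outside $\Phi$. We call the crossing \emph{trivial} if $\Phi=\emptyset$.

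\begin{lem}\label{lem: lifts}
Let $Z\to U$ be a crossing. A divisorial valuation $u$ over $U$ has a unique invariant extension $u^\pm$ centered on $Z^\pm$. Every invariant extension $v$ centered on $Z$ satisfies
$$b(u^-)\le b(v)\le b(u^+),$$
with equality on the left only if $v=u^-$. Consequently:
\begin{enumerate}
\item $b(u^-)<b(u^+)$ if and only if the center of $u$ lies in $\Phi$;
\item every invariant lc center of $Z$ meets $Z^-$.
\end{enumerate}
\end{lem}
\begin{proof}
Locally over $V^\pm$, the weights of the semi-invariant units on $Z^\pm$ form a subgroup of finite index. This gives the existence and uniqueness of $u^\pm$. Since $\xi$ is invariant, $p_\xi(v)$ depends only on $u$.

Locally over $U$, choose a regular function $f$ of weight $-k\chi$ with $u^-(f)=0$. As $fg^k$ is invariant, $b(v)-b(u^-)=v(f)/(kI)\ge0$. If equality holds, $v$ is centered on $Z^-$. The other inequality is similar, and (1) follows. For (2), an invariant lc center is the center of an invariant lc place. This place restricts non-trivially to $U$, because the general orbit is closed.
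\end{proof}

\begin{defn}
A \emph{chain} of dimension $d$ is a sequence of crossings $Z_i\to U_i$, $i\ge0$, with $\dim U_i=d$, satisfying the following.
\begin{enumerate}
\item They have the same function field and the same $\Tt,\xi,g$, and $Z_i^+=Z_{i+1}^-$. We put $V_i:=Z_i^-/\Tt$.
\item The diagram $V_0\to U_0\leftarrow V_1\to\cdots$ is the open part of a diagram of projective varieties $\bar V_0\to\bar U_0\leftarrow\bar V_1\to\cdots$. Each $\Phi_i$ is closed in $\bar U_i$, and both arrows to $\bar U_i$ are isomorphisms outside $\Phi_i$.
\end{enumerate}
\end{defn}

The members of the projective diagram have isomorphic neighborhoods of the boundary. So a projective modification of $\bar V_0$ which is an isomorphism over $V_0$ can be glued into all of them. If it has a relatively ample divisor supported on the boundary, projectivity is preserved. We call this a \emph{modification at infinity}. After such a modification, any given $\Qq$-Cartier divisor on $V_0$ extends to a $\Qq$-Cartier divisor on $\bar V_0$.

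By Lemma \ref{lem: lifts}(2) and induction, the generic point of an invariant lc center of $Z_i$ lies in $Z_j^-$ for all $j\le i$. In particular, it is the generic point of an invariant lc center of $Z_0^-$. Call an invariant lc center $W$ of $Z_0^-$ \emph{persistent} if its generic point lies in every $Z_i^-$, and its closure $W_i\subset Z_i$ meets the preimage of $\Phi_i$ for infinitely many $i$.

\begin{lem}\label{lem: remove}
Let $B_i\subset Z_i$ be closed subsets which agree on $Z_i^+=Z_{i+1}^-$ and whose components are invariant lc centers. Suppose that no component of $B_0\cap Z_0^-$ is persistent. Then $B_i$ is disjoint from the preimage of $\Phi_i$ for $i\gg0$. Hence the $Z_i\setminus B_i$, for $i\gg0$, form a chain with the same sets $\Phi_i$.
\end{lem}
\begin{proof}
The generic point of a component of $B_i$ lies in a component $W$ of $B_0\cap Z_0^-$, and it does not lie over $\Phi_j$ for any $j<i$. Then the generic point of $W$ does not lie over these $\Phi_j$ either, and the component is contained in $W_i$. There are finitely many $W$. For $i\gg0$, only those whose generic point lies in every $Z_j^-$ can occur, and for them $W_i$ misses the preimage of $\Phi_i$.
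\end{proof}

\subsection{Restriction to a persistent center}

\begin{prop}\label{prop: restrict}
If a chain of dimension $d$ has a persistent lc center, then there is a chain of dimension $d-1$ with infinitely many non-trivial crossings.
\end{prop}
\begin{proof}
Let $W$ be a minimal persistent center, and let $E$ be given by Proposition \ref{prop: kollar}(1). By Proposition \ref{prop: kollar}(2) and minimality, Lemma \ref{lem: remove} applies to the sets $\operatorname{Bad}(E)\subset Z_i$. So we may assume that $E$ is finitely generated over each $Z_i$, and that $((Z_i)_E,E)$ is plt.

\medskip
\noindent\textbf{Step 1}. We degenerate $Z=Z_i$ along $E$.

Let
$$\mathcal R:=\Spec_{Z_E}\bigoplus_{m\in\Zz}\Oo(-mE)s^{-m},\qquad Z':=\{s=0\}\subset\mathcal R.$$
Thus $\mathcal R$ is an open subset of the spectrum of the extended Rees algebra of $\ord_E$, and $Z'$ is the complement of the zero section in $\Spec_Z\operatorname{gr}_E\Oo_Z$. The map $\mathcal R\to Z_E$ is a Seifert $\Gm$-bundle which is a torsor in codimension one. So $(\mathcal R,Z')$ is plt. Since $Z'$ is Cartier, it is klt, and $\mathcal R$ is smooth along the smooth locus of $Z'$.

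Extend $\xi$ to $\mathcal R$ so that it kills $ds$. The valuation $\ord_{Z'}$ is a Gauss extension of $\ord_E$, and $b(E)=0$. So $g\,\xi^{\otimes I}$ is regular on the smooth locus of $\mathcal R$, is tangent to the fibers of $s$, and does not vanish identically on $Z'$. Its restriction is a regular tensor $g'\,\xi'^{\otimes I}$ on the smooth locus of $Z'$, where $\xi'$ spans the determinant of the restricted foliation. This tensor has weight $\chi':=(\chi,0)$ for $\Tt\times\Gm$. The action has finite kernel, because $\ord_E$ is non-trivial on $\Cc(U_i)$. Let $\Tt'$ be the quotient by this kernel. We may choose $\xi'$ to be invariant.

We check that the log discrepancy $b'$ of $(\xi',\frac1I\Div g')$ is non-negative. Let $Q$ be a divisor over $Z'$. On a suitable log smooth model of $(\mathcal R,Z')$, it is a component of the intersection of the strict transform of $Z'$ with another boundary divisor. Let $v_k$ be the monomial valuation with weights $k$ and $1$ on these two divisors. Along the first, the logarithmic vector fields killing $\dlog s$ restrict isomorphically to its logarithmic tangent bundle. By Lemma \ref{lem: pole}(3), $b'(Q)=b(v_k)$ for $k\gg0$. By Lemma \ref{lem: pole}(2), $b(v_k)\ge b(v_k|_{\Cc(Z)})\ge0$.

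Thus each $Z'_i$ is a foliated $\Tt'$-variety. Its function field and the data $\Tt',\xi',g'$ do not depend on $i$.

\medskip
\noindent\textbf{Step 2}. We divide $Z'_i$ into crossings.

For $\lambda\in\Qq$, let $Z'_i(\lambda)\subset Z'_i$ be the semistable locus of the character $(\lambda\chi,1)$ in $\Spec\operatorname{gr}_E\Oo_{Z_i}$, relative to $U_i$. Its good quotient is projective over $U_i$. Over $U_i\setminus\Phi_i$, every point of $Z_i'$ is stable for every $\lambda$. So the general orbit is closed in $Z_i'(\lambda)$, and the quotient has dimension $d-1$.

A one-parameter subgroup of $\ker\chi'$ which fixes a point of $Z'_i(\lambda)$ is orthogonal to $(\chi,0)$ and to $(\lambda\chi,1)$. So it lies in $\ker\chi\subset\Tt$ and fixes a point of $Z_i$. It is therefore trivial. Hence $Z'_i(\lambda)$ is a crossing, and $Z'_i(\lambda)^\pm=Z'_i(\lambda\pm\eta)$ for $0<\eta\ll1$.

As there are finitely many weight cones, $Z'_i(\lambda)$ is locally constant in $\lambda$ outside a finite subset of $\Qq$. For $\lambda\ll0$ it is the preimage of $Z_i^-$ in $Z'_i$. Indeed, the cone of a point over $Z_i^-$ contains a vector with positive last entry and a neighborhood of $(-\chi,0)$ in the hyperplane where that entry is zero. So it contains $(\lambda\chi,1)$ for $\lambda\ll0$. Conversely, a cone containing all these vectors contains $(-\chi,0)$, and then the point lies over $Z_i^-$. In the same way, $Z_i'(\lambda)$ is the preimage of $Z_i^+$ for $\lambda\gg0$.

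Listing the crossings at the exceptional values of $\lambda$, for $i=0,1,\dots$, gives a sequence satisfying the first condition for a chain. Suppose that $W_i$ meets the preimage of $\Phi_i$. Since $V_i\to U_i$ is proper, $W_i$ then contains a point of $Z_i^-\setminus Z_i^+$. As $Z'_i\to W_i$ is surjective, one of the crossings coming from $Z'_i$ is non-trivial. This happens for infinitely many $i$.

\medskip
\noindent\textbf{Step 3}. We compactify the new sequence.

Let $V'_0\to V_0$ be the quotient of $Z'_0(\lambda)$ for $\lambda\ll0$. The character $(0,1)$ defines a relatively ample $\Qq$-line bundle $L$ on it. After a modification at infinity, the $\Qq$-line bundle $M$ on $V_0$ defined by $\chi$ extends to $\bar V_0$. Extend $V_0'\to V_0$ to a projective morphism $\bar V'_0\to\bar V_0$ on which $L$ extends to a relatively ample class.

Over $U_i\setminus\Phi_i$, the quotients of all the $Z'_i(\lambda)$ coincide. So we may glue the part of $\bar V'_0$ near the boundary into each of them. The class $L+\lambda M$ near the boundary glues with the GIT polarization. So the resulting variety is projective over $\bar U_i$. The new sets $\Phi$ are closed and lie over $\Phi_i$, so they are complete. This gives the second condition for a chain.
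\end{proof}

\subsection{Termination of chains}

\begin{thm}\label{thm: chain}
Consider a chain of dimension $d$.
\begin{enumerate}
\item Assume $(\mathrm T_{d-1})$. Then no lc center is persistent, and for $i\gg0$ no special lc center of $Z_i$ meets the preimage of $\Phi_i$.
\item Assume $(\mathrm T_d)$. Then only finitely many crossings are non-trivial.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $d$. For $d=0$ there is nothing to prove. By Proposition \ref{prop: restrict} and (2) in dimension $d-1$, no center is persistent. By Proposition \ref{prop: special centers}(1), Lemma \ref{lem: remove} applies to the unions of the special lc centers. This proves (1).

For (2), suppose that infinitely many crossings are non-trivial. By (1), we may assume that no $Z_i$ has a special lc center.

\medskip
\noindent\textbf{Step 1}. We construct klt pairs on the quotients.

By Theorem \ref{thm: bott}, $(Z_i,\Delta)$ is klt. Applying the same theorem at points of closed orbits, we see that $N$ is the pullback of a $\Qq$-Cartier divisor $N_i$ on $U_i$. We may write $\Omega$ as the exterior product of a rational volume form on $U_i$ and the forms $\dlog\tau_j$, where the $\tau_j$ are semi-invariants whose weights are a basis of the character lattice. Use that volume form for the canonical divisors of the quotients, and define $\Delta^\pm$ by
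$$K_{V^\pm}+\Delta^\pm=N_i+D^\pm.$$
By \eqref{eq: KN}, $a_{V^\pm,\Delta^\pm}(u)=a_{Z_i,\Delta}(u^\pm)$ for divisorial $u$. So the two definitions on $V_i$, coming from $Z_{i-1}$ and from $Z_i$, give the same divisor $\Delta_i$. Write $a_i:=a_{V_i,\Delta_i}$.

For a prime divisor $P$ on $V_i$, the valuation $(\ord_P)^-$ is $1/m$ times the order along a prime divisor of $Z_i^-$, for some integer $m\geq1$. Hence
\begin{equation}\label{eq: coeff}
a_i(P)\in\left\{\frac{k}{Im}\ \Big|\ 1\le k\le I,\ m\ge1\right\}.
\end{equation}
In particular $\Delta_i\ge0$, and $(V_i,\Delta_i)$ is klt. The divisor $K_{V_{i+1}}+\Delta_{i+1}$ is ample over $U_i$. By Lemma \ref{lem: lifts},
\begin{equation}\label{eq: increase}
a_{i+1}(u)-a_i(u)=b(u^+)-b(u^-)\ge0,
\end{equation}
with strict inequality exactly when the center of $u$ lies in $\Phi_i$.

We may assume that the $(V_i,\Delta_i)$ extend to projective klt pairs $(\bar V_i,\bar\Delta_i)$, with rational boundaries, which agree near infinity. To arrange this, first modify at infinity so that $K_{V_0}+\Delta_0$ extends to a $\Qq$-Cartier divisor $L$ on $\bar V_0$. Take a log resolution, give the exceptional divisors rational coefficients close to $1$, and pass to the ample model over $\bar V_0$. This does not change $V_0$. Its log canonical divisor minus the pullback of $L$ is relatively ample and supported on the boundary. So it is a modification at infinity.

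\medskip
\noindent\textbf{Step 2}. We construct an infinite klt MMP.

Suppose that a prime divisor $P$ of $V_{i+1}$ lies over $\Phi_i$. Then $a_0(P)\le a_i(P)<a_{i+1}(P)\le1$. A klt pair has only finitely many divisors of log discrepancy less than $1$ \cite[Proposition 2.36]{KM98}. For each of them, only finitely many numbers in \eqref{eq: coeff} exceed $a_0(P)$. So this situation occurs for finitely many $i$, and we may assume that it never occurs. By \eqref{eq: increase}, $(\bar V_{i+1},\bar\Delta_{i+1})$ is then the ample model of $(\bar V_i,\bar\Delta_i)$ over $\bar U_i$.

Start from a small $\Qq$-factorialization of $(\bar V_0,\bar\Delta_0)$. Given a projective $\Qq$-factorial klt pair with a crepant birational morphism to $(\bar V_i,\bar\Delta_i)$, run an MMP with scaling over $\bar U_i$. By \cite{BCHM10}, it ends with such a pair over $(\bar V_{i+1},\bar\Delta_{i+1})$. If $\Phi_i\ne\emptyset$, it has at least one step, by \eqref{eq: increase}. Since each $\bar U_i$ is projective, the concatenation is an infinite MMP of a projective $\Qq$-factorial klt pair. This contradicts $(\mathrm T_d)$.
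\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm: term} and \ref{thm: special}]
Taking $\Ff=T_X$ shows that (2) implies (1) in Theorem \ref{thm: term}. An MMP has finitely many divisorial contractions. So for the remaining statements, we may consider an infinite sequence of flips $X_i\to U_i\leftarrow X_{i+1}$ for $D:=K_\Ff+B$. By Theorem \ref{thm: steps}, each is a flip of a $\Qq$-factorial klt pair. Let $\xi$ span $\det\Ff$, with $K_\Ff=-\Div\xi$, and choose $I$ with $IB$ integral. Put
$$Z_i:=\Spec_{U_i}\bigoplus_{m\in\Zz}\Oo_{U_i}(mID)\,g^m,\qquad\Tt:=\Gm.$$
The algebra is finitely generated, because $X_i$ and $X_{i+1}$ are the ample models of $-D$ and $D$ over $U_i$. The open sets $Z_i^-$ and $Z_i^+$ are given by the same formula over $X_i$ and over $X_{i+1}$. The set $\Phi_i$ is the image of the flipping locus.

Outside a subset of codimension at least two, $Z_i$ is a $\Gm$-torsor over the smooth locus of $U_i$. So $(\xi\wedge g\partial_g,\frac1I\Div g)$ is a twisted polyvector on $Z_i$. Since $\rho(X_i/U_i)=1$, the divisor $K_{X_i}$ is the sum of a rational multiple of $D$ and the pullback of a $\Qq$-Cartier divisor on $U_i$. So $K_{Z_i}$ is $\Qq$-Cartier.

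Let $v$ be an invariant divisorial valuation over $Z_i$, with restriction $u$ to $U_i$. For fixed $u$, both $a_{Z_i}(v)$ and $b(v)$ are affine functions of $v(g)$. As in the proof of Lemma \ref{lem: lifts}, $v(g)$ lies between $u^+(g)$ and $u^-(g)$. At these two ends, the functions equal the corresponding log discrepancies of $u$ on $X_{i+1}$ and on $X_i$. Hence $a_{Z_i}(v)>0$ and $b(v)\ge0$. By Subsection \ref{subsec: torus}, $Z_i$ is klt and the twisted polyvector is lc.

Thus the $Z_i\to U_i$ form a chain of dimension $\dim X$ in which every crossing is non-trivial. Theorem \ref{thm: chain}(2) now proves Theorem \ref{thm: term}.

The lc centers of $X$ are the images of the invariant lc centers of $Z_0^-$. So Theorem \ref{thm: chain}(1) gives Theorem \ref{thm: special}(1). The divisor $N$ on $Z_i$ is the pullback of $K_X-K_\Ff$. By Theorems \ref{thm: chain}(1) and \ref{thm: bott}, for $i\gg0$ it descends to a $\Qq$-Cartier divisor near $\Phi_i\subset U_i$. This gives Theorem \ref{thm: special}(2).
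\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The log discrepancy of $(X,\Ff,0,t)$ is at least $(1-t)a_X$. So this structure is lc, and it is klt when $t<1$. Apply Theorems \ref{thm: steps}, \ref{thm: finite} and \ref{thm: term}. For $n\le4$, use \cite{Kaw92,OAI26}.
\end{proof}

\end{document}
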